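# Canceling thermal intermodulation noise and its backaction to arbitrary order in cavity optomechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermal intermodulation noise (TIN) contaminates the position record of an optomechanical cavity and heats the resonator through radiation pressure. A recently demonstrated nonlinear transform cleans the record of a fast cavity, but leaves the force unchanged. In this work, we derive multi-tone drives that remove TIN from both, to any prescribed order and without the fast-cavity approximation. With $M-2$ tones at relative detunings $-\cot(j\pi/M)$, each in its own optical mode, all nonlinear terms of order below $M$ vanish. We prove that no multi-tone drive achieves this with fewer tones, or with less power at the same measurement strength. The residual tends to zero with $M$ for stationary fluctuations of arbitrary amplitude. The first new drive needs only two polarizations and cancels both leading residuals of the "magic detuning". Two photocurrents also determine the motion exactly, with no sign ambiguity. All results are analytical.

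## I. Introduction

Ultracoherent membranes have brought cavity optomechanics [1] into the quantum regime at room temperature, where both ponderomotive squeezing [2] and sideband asymmetry [3] have been observed. Further progress requires measurements whose force noise is set by quantum backaction.

The nonlinearity of the cavity stands in the way. It mixes the Brownian motion of many mechanical modes into broadband thermal intermodulation noise (TIN) [4]. The radiation pressure of this noise, known as TIN backaction (TINBA), can exceed quantum backaction by orders of magnitude [5].

Progress has been greatest on the measurement record. Single-port homodyne detection cancels its quadratic distortion [2,4], and general-dyne detection allows position to be inferred from the full cavity response [6]. Allepuz-Requena *et al.* [7] recently removed all orders of TIN from a direct-detection record by inverting the Lorentzian. Their transform assumes a fast cavity and a detuning that never changes sign. It does not act on the force, and they expect third-order TINBA to be the leading classical force once technical noise is removed.

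For the force, the standard remedy is the magic detuning [4]. It leaves a cubic term and, at finite linewidth, a quadratic term. Xia *et al.* analyzed both and observed the resulting heating [3]. A pair of lasers at opposite magic detunings was proposed in Ref. [5] and recently used to cancel the optical Duffing nonlinearity [8]. As shown below, this pair retains the finite-linewidth quadratic term and gives no net cooling. Shaping the drive spectrum to approximate a chosen static force was proposed by Slatyer *et al.* [9], and two-wavelength linearization is known in microwave photonics [10]. Feedback on the laser frequency offers a complementary, active approach [11]. To our knowledge, no drive has been given that cancels TINBA to arbitrary order with the cavity dynamics included.

Here we construct such drives in closed form. We call them *magic combs*, since their first member is the magic detuning. We prove that they are optimal in tone number and in power, and we bound the remaining noise without expanding in the amplitude or speed of the motion.

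We also remove both restrictions from the reconstruction of Ref. [7], while keeping direct detection.

## II. Nonlinear transduction beyond the fast-cavity limit

Consider several optical modes with the same linewidth $\kappa$, coupled with the same pull factor $G$ to a displacement $x$ that may contain any number of mechanical modes. Each optical mode is driven by one tone. Two polarizations of one spatial mode are the simplest example. Because the modes are orthogonal, the tones do not beat in the radiation pressure.

We measure time as $\tau=\kappa t/2$ and denote $d/d\tau$ by a dot. The relative detuning $2\Delta_j/\kappa$ of tone $j$ is $\nu_j+u(\tau)$, where $u=-2Gx/\kappa$. We treat $u$ as a classical trajectory and return to vacuum noise in Sec. V. The field $b_j$, normalized to its resonant value, obeys

$$
(1+\mathcal D-i\nu_j)\,b_j=1,\qquad \mathcal D=\frac{d}{d\tau}-iu(\tau). \tag{1}
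$$

The radiation-pressure force is $-\hbar Gn$, with

$$
n=\sum_j w_j|b_j|^2 .
$$

Here $w_j>0$ is the photon number that tone $j$ would produce on resonance, so it is proportional to the input power. We also define

$$
\bar n=\sum_j\frac{w_j}{1+\nu_j^2},\qquad q=\sum_j\frac{w_j}{(1+\nu_j^2)^2}. \tag{2}
$$

The first is the photon number at $u=0$. The second sets the quantum backaction and the measurement rate, so we compare drives at equal $q$.

Equation (1) implies $\frac{d}{d\tau}|b_j|^2=-2|b_j|^2+2\,\mathrm{Re}\,b_j$. Summing over the tones gives

$$
n+\tfrac12\dot n=\mathrm{Re}\,[Y(\mathcal D)\,1],\qquad Y(p)=\sum_j\frac{w_j}{1+p-i\nu_j}, \tag{3}
$$

where the operator acts on the constant function $1$. Equation (3) holds for every trajectory, including one driven by the light itself. All properties of the drive are contained in the rational function $Y$.

Write $Y(p)=\sum_kY_kp^k$. The first powers of $\mathcal D$ are

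$$
\begin{aligned}
\mathcal D1&=-iu,\\
\mathcal D^21&=-u^2-i\dot u,\\
\mathcal D^31&=-3u\dot u+i(u^3-\ddot u),\\
\mathcal D^41&=u^4-3\dot u^2-4u\ddot u+i(6u^2\dot u-\dddot u).
\end{aligned} \tag{4}
$$

We count each factor of $u$ and each time derivative as one order, so that $\mathcal D^k1$ has order $k$. A drive has **order $M$** if $n$ contains no nonlinear term of order below $M$. This is stronger than flattening the static response, because terms such as $u\dot u$ must vanish too.

The lowest nonlinear terms of $n$ and of $n+\dot n/2$ coincide, so they can be read from Eq. (3). By induction, $\mathcal D^k1$ contains the terms

$$
(-i)^ku^k\qquad\text{and}\qquad(-i)^{k-1}\binom k2u^{k-2}\dot u .
$$

For $k\ge3$ both are nonlinear, and their phases differ by $\pi/2$. Removing both requires $Y_k=0$. For $k=2$ only $u^2$ is nonlinear. A drive therefore has order $M\geq3$ exactly when

$$
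\mathrm{Re}\,Y_2=0,\qquad Y_k=0\quad(3\le k\le M-1). \tag{5}
$$

For one tone, the first condition gives the magic detuning $\nu=\pm1/\sqrt3$. On the red side, the lowest nonlinear terms that remain are

$$
\frac{n_{\rm nl}}{\bar n}\simeq-\frac98\,u\dot u-\frac{3\sqrt3}{8}\,u^3 . \tag{6}
$$

These are the two residuals discussed in Ref. [3]. Reversing the detuning conjugates each $Y_k$. The symmetric pair of Refs. [5,8] thus cancels the second term but keeps the first.

## III. Magic combs

Fix $M\ge3$ and let $\lambda=\tan(\pi/M)$. The magic comb of order $M$ consists of the $M-2$ tones

$$
\boxed{\;\nu_j=-\cot\frac{j\pi}{M},\qquad w_j=\bar n\,\frac{(1+\nu_j^2)(1-\lambda\nu_j)}{M-1},\qquad j=1,\dots,M-2.\;} \tag{7}
$$

All weights are positive because $\nu_j<1/\lambda$. In Sec. S1 we show that $Y/\bar n=P+E$, where

$$
P(p)=1-\frac{i\lambda(M-2)}3+\frac{[i\lambda(M-2)-1]\,p-i\lambda p^2}{M-1}, \tag{8}
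$$

$$
E(p)=\frac{i\lambda}{M-1}\,\frac{p^M}{\prod_{j=1}^{M-2}(1+p-i\nu_j)} . \tag{9}
$$

The quadratic coefficient of $P$ is imaginary, and $E$ begins at $p^M$. The conditions (5) are therefore met. Substituting into Eq. (3) gives the exact relation

$$
\boxed{\;\frac{n+\frac12\dot n}{\bar n}=1+\frac{\lambda}{M-1}\big[(M-2)u-\dot u\big]+\mathrm{Re}\,R,\qquad R=E(\mathcal D)1 .\;} \tag{10}
$$

Apart from the remainder $R$, which has order $M$, the force is a linear filter of the motion. Expanding Eq. (9) gives

$$
R\simeq\frac{M(1+i\lambda)}{2^{M-1}(M-1)}\,\mathcal D^M1 . \tag{11}
$$

For $M=3$, Eq. (7) is the magic detuning. For $M=4$ it prescribes **one tone at $\Delta=-\kappa/2$ and one on resonance, with input powers in the ratio $4:1$**. Both terms of Eq. (6) then disappear, leaving

$$
\frac{n_{\rm nl}}{\bar n}\simeq\frac16\left(u^4-6u^2\dot u-3\dot u^2-4u\ddot u\right). \tag{12}
$$

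The static part of this cancellation is easy to picture. The third derivative of the Lorentzian vanishes at $\nu=-1$, as noted in Ref. [7], and also at $\nu=0$. The second derivatives at these points are $1/2$ and $-2$, which the power ratio balances.

This makes the two-tone drive tolerant of errors. Small detuning errors change the coefficient of $u^2$ only at second order, whereas at the magic detuning they change it at first order. A fractional error $\epsilon$ in the power ratio restores a term of magnitude $\epsilon u^2/3$.

The static cancellation even survives for unequal modes with pull factors of the same sign. It requires $w_1G_1^3/\kappa_1^2=4w_2G_2^3/\kappa_2^2$. Canceling $u\dot u$ requires equal linewidths in addition.

The combs are optimal in the following sense, proved in Sec. S2.

**(a)** Every drive of order $M$ has at least $M-2$ tones. Up to overall power, the only ones with exactly $M-2$ tones are Eq. (7) and its mirror image $\nu_j\to-\nu_j$.

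**(b)** Every drive of order $M$, with any number of tones, satisfies

$$
\sum_jw_j\ \ge\ \frac{2(M^2-1)}{3M}\,q,\qquad \bar n\ \ge\ \frac{2(M-1)}{M}\,q . \tag{13}
$$

The comb attains both bounds.

By the first bound, no drive of finite power can cancel all orders at once, and the required input power grows linearly with the order. The photon number of the comb, which governs absorption heating, stays below $2q$ for every $M$. This is only 1.5 times its value at the magic detuning.

## IV. Suppression of thermal intermodulation backaction

Canceling terms in a series does not by itself control large thermal excursions. We therefore bound the complete remainder.

Let $u$ be any stationary process with continuously differentiable paths and finite $\langle u^4\rangle$ and $\langle\dot u^2\rangle$. It need not be small, slow or Gaussian. Its Anderson–Kubo line shape [12] is the probability measure $\rho$ defined by

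$$
\Big\langle\exp\Big(i\!\int_0^s\!u\,d\tau\Big)\Big\rangle=\int e^{i\omega s}\,d\rho(\omega). \tag{14}
$$

For slow motion, $\rho$ is the distribution of $u$ itself.

Let $n_R$ be the part of $n$ generated by $R$ in Eq. (10). It contains all of the TIN. In Sec. S3 we prove

$$
\frac{\langle n_R^2\rangle}{\bar n^2}\le\langle|R|^2\rangle=\int|E(-i\omega)|^2\,d\rho(\omega), \tag{15}
$$

and from it the explicit bound

$$
\boxed{\;\langle n_R^2\rangle\le16\,q^2\int\frac{(1+\lambda\omega)^2+\lambda^2}{\big[(1+4/\omega^2)^{M/2}-1\big]^2}\,d\rho(\omega).\;} \tag{16}
$$

At every $\omega$ the integrand falls exponentially with $M$. This includes excursions beyond the linewidth, where the Taylor series of the Lorentzian diverges. We also prove that, for each such process and at fixed $q$,

$$
\lim_{M\to\infty}\langle n_R^2\rangle=0 . \tag{17}
$$

The TINBA, summed over all orders and integrated over all frequencies, can thus be made arbitrarily small without reducing the measurement strength.

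For zero-mean Gaussian noise, $\rho$ is symmetric. Let $\mu_k$ be its moments. Since $(1+4/\omega^2)^{M/2}-1\ge|2/\omega|^M$, Eq. (16) gives

$$
\langle n_R^2\rangle\le 4^{2-M}q^2\left[(1+\lambda^2)\mu_{2M}+\lambda^2\mu_{2M+2}\right]. \tag{18}
$$

In the slow limit, $\mu_{2k}=(2k-1)!!\,\sigma^{2k}$ with $\sigma^2=\langle u^2\rangle$.

Table I compares the drives in this limit. The TIN variance is computed from the lowest static nonlinearity after subtracting its projection on $1$ and $u$. For $u^3$, $u^4$, $u^5$ and $u^6$, the variances after subtraction are $6\sigma^6$, $96\sigma^8$, $720\sigma^{10}$ and $10170\sigma^{12}$.

**Table I.** Drives at equal $q$ and $\sigma$. The last two columns are total variances at leading order in $\sigma$, not spectral densities.

| Drive | $\nu_j$ | Ratio of $w_j$ | $\sum w_j/q$ | Static term in $n/\bar n$ | TIN variance$/q^2$ | At $\sigma=0.1$ |
|---|---|---|---|---|---|---|
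| Magic detuning [4] | $-1/\sqrt3$ | 1 | $16/9$ | $-\frac{3\sqrt3}8u^3$ | $4.5\,\sigma^6$ | 0 dB |
| Symmetric pair [5,8] | $\pm1/\sqrt3$ | 1 : 1 | $16/9$ | $-\frac9{16}u^4$ | $54\,\sigma^8$ | −9 dB |
| $M=4$ | $-1,\ 0$ | 4 : 1 | $5/2$ | $\frac16u^4$ | $6\,\sigma^8$ | −19 dB |
| $M=5$ | $-1.376,\ -0.325,\ 0.325$ | 6.85 : 1.62 : 1 | $16/5$ | $0.057\,u^5$ | $5.9\,\sigma^{10}$ | −39 dB |
| $M=6$ | $-\sqrt3,\ -\frac1{\sqrt3},\ 0,\ \frac1{\sqrt3}$ | 72 : 16 : 9 : 8 | $35/9$ | $-\frac3{80}u^6$ | $40\,\sigma^{12}$ | −51 dB |

Unlike the symmetric pair, the combs cool the resonator. To first order in time derivatives, the linear part of $n$ in Eq. (10) contains the term $-\lambda q\dot u$. A mode with frequency $\Omega_m\ll\kappa$ and single-photon coupling $g_0$ is therefore damped at the rate

$$
\Gamma_{\rm opt}=\frac{8\lambda\,q\,g_0^2\,\Omega_m}{\kappa^2}. \tag{19}
$$

This is $\lambda/\sqrt3$ times the rate at the magic detuning, or 58% for $M=4$. If optical damping sets $\sigma$, then $\sigma^2$ can rise by up to $\sqrt3/\lambda$, which reduces the gains in Table I.

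When all time derivatives are negligible, about half as many tones suffice. Section S4 solves that case, again with the smallest possible number of tones.

## V. Position readout without sign ambiguity

For equal output couplings, the total transmitted power is proportional to $n$. Equations (10) and (16) then apply to the raw photocurrent of a single detector. This record is linear in the motion up to the remainder $R$, with no nonlinear processing and no condition on the sign of the detuning.

If two tones are detected separately, the remainder can be removed exactly. Let $I_j=|b_j|^2$ be a photocurrent normalized to its resonant value, and write $b_j=\alpha_j+i\beta_j$. The energy balance and the real part of Eq. (1) give

$$
\alpha_j=I_j+\tfrac12\dot I_j,\qquad \beta_j^2=I_j-\alpha_j^2,\qquad(\nu_j+u)\beta_j=1-\alpha_j-\dot\alpha_j .
$$

The photocurrent therefore determines

$$
Q_j:=(\nu_j+u)^2=\frac{\big(1-I_j-\frac32\dot I_j-\frac12\ddot I_j\big)^2}{I_j-\big(I_j+\frac12\dot I_j\big)^2}. \tag{20}
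$$

The zeros of the denominator cause no ambiguity. If $\beta_j$ vanishes on an interval, Eq. (1) gives $(\nu_j+u)\alpha_j=0$ and $\dot\alpha_j=1-\alpha_j$ there. Then $\alpha_j$ vanishes at most once, so $Q_j=0$ on the interval. At every other zero, $Q_j$ follows by continuity.

Subtracting the results for two tones yields

$$
\boxed{\;u=\frac{Q_1-Q_2}{2(\nu_1-\nu_2)}-\frac{\nu_1+\nu_2}{2}\;} \tag{21}
$$

for every continuous trajectory, whatever its amplitude or speed. Dropping the derivatives reduces Eq. (20) to $Q_j=1/I_j-1$, which is the transform of Ref. [7].

Equation (21) is an identity for noiseless signals. With noise, Eq. (20) is ill-conditioned where $\beta_j$ is small. The better-conditioned tone should then supply $|\nu_j+u|$, and the other should only select the sign.

Finally, we check the cost in quantum noise, using the standard small-signal results for $\Omega_m\ll\kappa$ [1]. Let $q_j=w_j/(1+\nu_j^2)^2$. Tone $j$ exerts a single-sided backaction noise $8\hbar^2G^2q_j/\kappa$. Optimal homodyne detection with efficiency $\eta$ gives it an imprecision $\kappa/(8\eta G^2q_j)$. The vacuum inputs are independent, so backactions and inverse imprecisions add:

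$$
S_{\rm QBA}=\frac{8\hbar^2G^2q}{\kappa},\qquad S_{\rm imp}=\frac{\kappa}{8\eta G^2q},\qquad S_{\rm imp}S_{\rm QBA}=\frac{\hbar^2}{\eta}. \tag{22}
$$

The comb thus preserves the Heisenberg product.

Direct detection of tone $j$ captures the fraction $\nu_j^2/(1+\nu_j^2)$ of its information. The condition $\mathrm{Re}\,Y_2=0$ fixes the $q_j$-weighted mean of this fraction at $1/4$ (Sec. S2). Separately detected and optimally weighted tones therefore have the same small-signal efficiency as direct detection at the magic detuning. A single shared detector gives the smaller fraction $\lambda^2(M-2)^2/[2M(M-1)]$, which is $1/6$ for $M=4$.

## VI. Conclusions

We have shown that the magic detuning is the first member of a family of drives that suppress TIN inside the cavity to any order. The cancellation acts on the force as well as the record, includes the finite cavity response time, and uses the least possible number of tones and power. Two photocurrents also give an exact reconstruction free of the two restrictions of Ref. [7].

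The scheme has not been tested experimentally. It needs one optical mode per tone, so orders above $M=4$ require several resonances with matched $G$ and $\kappa$. It does not remove intrinsic quadratic coupling, or linear cavity frequency noise such as that suspected in Ref. [7].

The $M=4$ drive is the natural first test. It needs two polarizations and 41% more input power than the magic detuning. It cancels both the third-order backaction anticipated in Ref. [7] and the leading finite-linewidth residual analyzed in Ref. [3].

---

# Supplementary Information

## S1. Closed form of the comb response

Let $z=1+p$ and $W=(z-1)/(z+1)$, and define

$$
K(z)=\frac{1+W^M}{1-W^M}=\frac{(z+1)^M+(z-1)^M}{(z+1)^M-(z-1)^M}.
$$

Extend Eq. (7) to $j=M-1$. Since $\nu_{M-1}=1/\lambda$, this extra tone has zero weight. At $z=i\nu_j$ we have $W=e^{-2\pi ij/M}$, so

$$
(z+1)^M-(z-1)^M=2M\prod_{j=1}^{M-1}(z-i\nu_j). \tag{S1}
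$$

Because $W'/W=2/(z^2-1)$, the residue of $K$ at $i\nu_j$ is $(1+\nu_j^2)/M$. At large $z$,

$$
K=\frac zM+\frac{M^2-1}{3Mz}+O(z^{-3}).
$$

It follows that

$$
\sum_{j=1}^{M-1}\frac{1+\nu_j^2}{z-i\nu_j}=MK(z)-z,\qquad\sum_{j=1}^{M-1}(1+\nu_j^2)=\frac{M^2-1}{3}. \tag{S2}
$$

Inserting $1-\lambda\nu_j=(1+i\lambda z)-i\lambda(z-i\nu_j)$ into $Y$ gives

$$
\frac{Y}{\bar n}=\frac{(1+i\lambda z)(MK-z)-i\lambda(M^2-1)/3}{M-1}.
$$

Replacing $K$ by $1$ in this expression yields the polynomial $P$ of Eq. (8). The rest is

$$
E=\frac{2M}{M-1}\,(1+i\lambda z)\,\frac{W^M}{1-W^M}. \tag{S3}
$$

Equation (9) follows from Eq. (S1) and $1+i\lambda z=i\lambda(z-i\nu_{M-1})$. Equation (11) follows from $W\simeq p/2$.

Since $\nu_{M-j}=-\nu_j$, terms odd in $\nu_j$ drop out of sums over $j=1,\dots,M-1$. This confirms that the parameter $\bar n$ in Eq. (7) is the photon number of Eq. (2). Using Eq. (S2) and $\sum_j\sin^2(j\pi/M)=M/2$, we also find

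$$
\sum_jw_j=\frac{M+1}{3}\,\bar n,\qquad q=\frac{M}{2(M-1)}\,\bar n . \tag{S4}
$$

It remains to justify the expansion in orders. On bounded functions,

$$
\big[(1+\mathcal D-i\nu)^{-1}f\big](\tau)=\int_0^\infty e^{-(1-i\nu)s}\exp\Big(i\!\int_{\tau-s}^{\tau}\!u\Big)f(\tau-s)\,ds . \tag{S5}
$$

This operator does not increase the supremum norm. For any drive, the Taylor remainder of $Y$ after $p^{k-1}$ is $p^k$ times a finite sum of such inverses. Take $u=\varepsilon f(\varepsilon\tau)$, with $f$ and its derivatives bounded. Then $\mathcal D^k1=O(\varepsilon^k)$, so the remainder is $O(\varepsilon^k)$ uniformly in time. For the comb, Eq. (9) gives directly

$$
\sup|R|\le\frac{\lambda}{M-1}\,\sup|\mathcal D^M1| .
$$

## S2. Minimum tone number and power

We convert Eq. (5) into a moment problem and use two classical tools: the Toeplitz argument associated with Fejér's extremal problem [13], and Markov's interpolation method [14].

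For an arbitrary drive, set

$$
\nu_j=\tan\theta_j,\qquad \zeta_j=e^{2i\theta_j},\qquad y_j=\cos^2\theta_j .
$$

The numbers $m_j=w_jy_j^2/q$ are positive and sum to one. Let $c_l=\sum_jm_j\zeta_j^l$.

We have $(1-i\nu_j)^{-1}=e^{i\theta_j}\cos\theta_j=(1+\zeta_j)/2$ and $\cos3\theta=\cos\theta\,(2\cos2\theta-1)$. Hence

$$
\mathrm{Re}\,Y_2=q\,(2\,\mathrm{Re}\,c_1-1),\qquad
Y_k=(-1)^kq\sum_jm_j\zeta_j^2\Big(\frac{1+\zeta_j}2\Big)^{k-3}\quad(k\ge3).
$$

The second set of relations is triangular in the $c_l$, so Eq. (5) is equivalent to

$$
\mathrm{Re}\,c_1=\tfrac12,\qquad c_l=0\quad(2\le l\le M-2). \tag{S6}
$$

In particular $\sum_jm_j\sin^2\theta_j=1/4$, as used in Sec. V.

*Proof of (a).* Consider the matrix $T_{ab}=c_{b-a}$, with $a,b=0,\dots,M-2$. It satisfies

$$
v^\dagger Tv=\sum_jm_j\Big|\sum_av_a\zeta_j^a\Big|^2 .
$$

It is therefore positive semidefinite, with rank at most the number of tones $N$.

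By Eq. (S6), $T$ is tridiagonal. Its eigenvalues are $1+2|c_1|\cos(k\pi/M)$ for $k=1,\dots,M-1$. These are distinct because $c_1\ne0$. At most one vanishes, so $N\ge M-2$.

If $N=M-2$, the smallest eigenvalue is zero and $|c_1|=1/[2\cos(\pi/M)]$. Together with $\mathrm{Re}\,c_1=1/2$, this gives $c_1=(1\pm i\lambda)/2$. Each sign fixes $T$ and, up to scale, its null vector $v$.

The $M-2$ distinct points $\zeta_j$ are roots of the polynomial $\sum_av_a\zeta^a$, whose degree is at most $M-2$, so they are determined. The weights follow from $c_0,\dots,c_{M-3}$ by inverting a Vandermonde matrix. There are thus at most two solutions. The comb and its mirror image supply both. ∎

*Proof of (b).* The quantities to be bounded are $q\sum_jm_jf(y_j)$, with $f(y)=y^{-2}$ for $\sum_j w_j$ and $f(y)=y^{-1}$ for $\bar n$.

Now $\mathrm{Re}\,\zeta^l$ is the Chebyshev polynomial of degree $l$ in $2y-1$. By Eq. (S6), the sum $\sum_jm_jH(y_j)$ is therefore the same for all drives of order $M$, whenever $H$ is a polynomial of degree at most $M-2$.

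Choose $H$ to interpolate $f$ at the $M-1$ points $s_k=\sin^2(k\pi/M)$, $k=1,\dots,M-1$, also matching the derivative where two points coincide. For $0<y\le1$, the interpolation remainder is

$$
f(y)-H(y)=\frac{f^{(M-1)}(y')}{(M-1)!}\prod_{k=1}^{M-1}(y-s_k)
$$

for some $y'\in(0,1]$. The derivative has sign $(-1)^{M-1}$. The factors of the product pair into squares, except for one factor $y-1\le0$ when $M$ is even. Thus $f\ge H$ on $(0,1]$.

For the comb, every $y_j$ is one of the $s_k$, where $f=H$. The comb therefore minimizes $\sum_jm_jf(y_j)$, and Eq. (S4) gives the values in Eq. (13). ∎

## S3. Residual noise for stationary fluctuations

Define $\xi_s=\exp(i\int_{-s}^0u\,d\tau)$. By stationarity, $\langle\xi_s\xi_{s'}^*\rangle=\langle\xi_{s-s'}\rangle$. The function $\langle\xi_s\rangle$ is thus continuous and positive definite, and Bochner's theorem provides the measure $\rho$ of Eq. (14).

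The assignment $\xi_s\mapsto e^{i\omega s}$ preserves inner products. It extends to an isometry from the closed mean-square span of the $\xi_s$ into $L^2(\rho)$. By Eq. (S5),

$$
b_j(0)=\int_0^\infty e^{-(1-i\nu_j)s}\xi_s\,ds\ \longmapsto\ \frac1{1-i\omega-i\nu_j}.
$$

The pathwise derivatives of $\xi_s$ are

$$
\partial_s\xi_s=iu(-s)\xi_s,\qquad\partial_s^2\xi_s=-[u(-s)^2+i\dot u(-s)]\xi_s .
$$

They have continuous paths and finite mean squares independent of $s$. They are therefore mean-square continuous, and are also mean-square derivatives. Evaluating at $s=0$ gives

$$
\mathcal D1\mapsto-i\omega,\qquad\mathcal D^21\mapsto-\omega^2,\qquad\int\omega^4d\rho=\langle u^4\rangle+\langle\dot u^2\rangle<\infty .
$$

The remainder is $R=\sum_jw_jb_j/\bar n-P(\mathcal D)1$, a form that needs only one derivative of $u$. It maps to $E(-i\omega)$, which proves the equality in Eq. (15). The inequality follows from Jensen's inequality, since

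$$
n_R(\tau)=\bar n\int_0^\infty2e^{-2s}\,\mathrm{Re}\,R(\tau-s)\,ds
$$

and the kernel has unit mass.

At $p=-i\omega$ we have $|W|^{-2}=1+4/\omega^2$. Equation (S3) then gives

$$
|E(-i\omega)|\le\frac{2M}{M-1}\,\frac{|1+\lambda\omega+i\lambda|}{(1+4/\omega^2)^{M/2}-1}. \tag{S7}
$$

Since $2M\bar n/(M-1)=4q$, this proves Eq. (16).

For Eq. (17), note that $E(-i\omega)\to0$ at every $\omega$, and that $\lambda M\le3\sqrt3$. We bound $E$ uniformly in $M$ on two ranges.

- For $|\omega|\le M$, we have $|1+\lambda\omega+i\lambda|<8$. Bernoulli's inequality gives $(1+4/\omega^2)^{M/2}-1\ge2M/\omega^2$. Hence $|E|\le4\omega^2$.
- For $|\omega|>M$, we use $E=Y/\bar n-P$. Equation (S4) gives $|Y|/\bar n\le(M+1)/3\le|\omega|$, and the coefficients of $P$ are bounded uniformly in $M$.

Thus $|E|\le C(1+\omega^2)$ with $C$ independent of $M$. Since $\rho$ has a finite fourth moment, dominated convergence gives $\langle|R|^2\rangle\to0$. With $\bar n<2q$, this proves Eq. (17). ∎

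The limit refers to a fixed process $u$. If backaction changes the statistics of the motion, Eqs. (15) and (16) hold for each $M$ with the line shape of the actual stationary motion.

## S4. Strictly adiabatic cavities

Suppose all time derivatives are negligible. With $x_j=-\nu_j$, the response to $N$ tones is

$$
n(u)=\sum_{j=1}^N\frac{w_j}{1+(u-x_j)^2}.
$$

We show that $N$ tones can cancel the powers $u^2,\dots,u^{2N}$, and no more. Let $L=2N+1$ and $D(u)=\prod_j[1+(u-x_j)^2]$.

For any affine function $\ell$, the product $(n-\ell)D$ is a polynomial of degree at most $L$. It is nonzero, because $n$ is positive and decays at infinity. Hence $n-\ell$ cannot vanish at the origin to order higher than $L$.

To attain this order, we seek $x_1<\dots<x_N$ satisfying

$$
L\arctan x_j=\pi\Big(j-\frac N2\Big)+\sum_{k=1}^N\arctan\frac{x_j-x_k}{2}. \tag{S8}
$$

The right-hand side has magnitude at most $(2N-1)\pi/2<L\pi/2$. For ordered $x_k$, it increases strictly with $j$. Dividing it by $L$ and taking the tangent therefore defines a continuous map of the compact convex set

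$$
\Big\{x_1\le\dots\le x_N,\quad|x_j|\le\tan\frac{(2N-1)\pi}{2L}\Big\}
$$

into itself. Brouwer's theorem gives a fixed point, and it is strictly ordered.

The residue of $-u^L/D(u)$ at $u=x_j+i$ is $w_j/(2i)$, where

$$
w_j=-\frac{(x_j+i)^L}{\prod_{k\ne j}(x_j-x_k)(x_j-x_k+2i)} .
$$

Modulo $2\pi$, the argument of this number is

$$
\pi\Big(j-\frac N2\Big)-L\arctan x_j+\sum_k\arctan\frac{x_j-x_k}2,
$$

which vanishes by Eq. (S8). All the $w_j$ are therefore positive, and partial fractions give

$$
n(u)=n(0)+u-\frac{u^{2N+1}}{D(u)} . \tag{S9}
$$

The overall power can be rescaled freely. ∎

For $N=1$ this is again the magic detuning. For $N=2$ the detunings are $\nu\approx-0.874$ and $0.090$, with power ratio approximately $4.05:1$. Two polarizations then cancel static TIN of second, third and fourth order.

Equation (S8) is the Bethe equation for $N$ flipped spins on a Heisenberg ring of $2N+1$ sites [15]. The same partial-fraction structure appears in the theory of that model [16].
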